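\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\Pau}{\mathscr{P}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tran}{^{\mathrm{T}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The existence of quantum Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B20, 05E30, 46L89}
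\keywords{Hadamard matrix, Hadamard conjecture, quantum graph, distance regular graph, association scheme}

\begin{abstract}
We prove that quantum Hadamard matrices exist in every even order and in every sufficiently large odd order, while there are none of order 3, 5 or 7. In particular, the quantum version of the Hadamard conjecture is true. As a consequence, the intersection array of Hadamard graphs is realized by a distance regular quantum graph for all but finitely many valencies.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Hadamard matrix} of order $N$ is an $N\times N$ matrix $H$ with entries $\pm1$ such that $HH\tran=NI$. Its order must be 1, 2 or a multiple of four. The \emph{Hadamard conjecture} says that every multiple of four occurs. Paley's constructions \cite{Pal33} give many orders, and every odd number becomes an order after multiplication by a suitable power of two \cite{Seb76,Cra95}, but as far as we know the conjecture is still open. It is also a question about association schemes: for $N\ge4$, a Hadamard matrix of order $N$ exists if and only if there is a distance regular graph with intersection array
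\begin{equation*}
(N,N-1,N/2,1;\,1,N/2,N-1,N),\tag{$*$}
\end{equation*}
see \cite[Theorem~1.8.1]{BCN89}.

In the theory of quantum graphs \cite{MRV18}, the algebra of functions on a finite set is replaced by an arbitrary finite-dimensional C*-algebra. Gromada defined \emph{quantum Hadamard matrices} in this setting \cite{Gro24a}. When he introduced quantum association schemes and distance regular quantum graphs in \cite{Gro24b}, these matrices supplied the examples with no classical counterpart. A quantum Hadamard matrix of order $N$ gives a distance regular quantum graph with array $(*)$, and the transposition on $M_n(\C)$ gives such a matrix of order $n^2$, even for odd $n$.

So, which orders occur? Tensor products of the examples above give the orders $n^2h$, where $h$ is the order of a classical Hadamard matrix. Further examples of orders 9 and 16 were found in \cite{BHV26}. We are not aware of any other order in the literature. In particular, it seems to have been unknown whether all multiples of four occur and whether any square-free number greater than two does. The question is an instance of the general existence problem for quantized designs, see \cite[Problem~2]{Mis26}. The purpose of this article is to answer it up to finitely many odd values.

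\begin{mainthm}
A quantum Hadamard matrix of order $N$ exists for every even $N$ and for every sufficiently large odd $N$. It does not exist for $N=3,5,7$.
\end{mainthm}

Thus, not only does the Hadamard conjecture hold for quantum spaces, but there is no arithmetic obstruction in large orders at all. For instance, every large prime is the order of a quantum Hadamard matrix.

The even orders are treated in Section~\ref{sec.even} by an explicit formula based on the dihedral group. The orders 3, 5, 7 are excluded in Section~\ref{sec.small}. Most of the work is in Section~\ref{sec.odd}, which deals with large odd orders. A real linear combination of anticommuting self-adjoint unitaries is a multiple of a self-adjoint unitary. This allows us to separate the problem into two parts. First, we construct a sparse orthogonal matrix whose blocks have prescribed Hilbert--Schmidt norms. Then we label its rows and columns by Pauli matrices in such a way that the entries of each block anticommute and that the labels form a basis. Finally, in Section~\ref{sec.graphs}, we state the consequences for distance regular quantum graphs.

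Several ingredients have classical models. Anticommuting matrices are the basic tool in the asymptotic results of Seberry and Craigen \cite{Seb76,Cra95}. Building a large matrix from blocks of low rank with mutually orthogonal row spaces goes back to Wallis \cite{Wal71} and Kharaghani \cite{Kha85}. Our use of $2\times2$ orthogonal matrices to absorb fractional parts is a two-dimensional variant of the spectral tetris of \cite{CFM+11}.

\section{Quantum Hadamard matrices}

We follow the conventions of \cite{Gro24b}. A \emph{finite quantum space} $X$ is given by a C*-algebra $C(X)=\bigoplus_iM_{n_i}(\C)$ with the trace $\psi=\sum_in_i\Tr_i$. We write $l^2(X)$ for $C(X)$ with the inner product $\langle f,g\rangle=\psi(f^*g)$, and $\dag$ for the corresponding adjoint. Note that $\psi(1)=\dim C(X)$. For linear maps $S,T$ on $l^2(X)$, the \emph{Schur product} and the \emph{conjugation} are
$$S\bullet T=m(S\otimes T)m^\dag,\qquad T^*(f)=T(f^*)^*,$$
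where $m$ is the multiplication of $C(X)$. The unit for $\bullet$ is $J\colon f\mapsto\psi(f)1$.

\begin{defn}[\cite{Gro24a}]
Let $X$ be a finite quantum space and $N=\dim C(X)$. A linear map $H\colon l^2(X)\to l^2(X)$ is a \emph{quantum Hadamard matrix} of \emph{order} $N$ if
$$H^*=H,\qquad H\bullet H=J,\qquad HH^\dag=H^\dag H=NI.$$
\end{defn}

For $C(X)=\C^N$, this is an ordinary Hadamard matrix. The notion is different from that of Hadamard matrices with noncommutative entries \cite{Ban18}, where the index set stays classical.

It is convenient to describe maps by their kernels. For $U=\sum_if_i\otimes g_i$ in $C(X)\otimes C(X)\op$, put $T_U(f)=\sum_i\psi(g_if)f_i$. Every linear map on $l^2(X)$ equals $T_U$ for a unique $U$, which we call its \emph{kernel}. A self-adjoint unitary will be called a \emph{symmetry}.

\begin{lem}\label{L.kernel}
The map $T_U$ is a quantum Hadamard matrix if and only if $U$ is a symmetry and $T_U/\sqrt N$ is unitary.
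\end{lem}
\begin{proof}
We have
$$(T_{f\otimes g}\bullet T_{f'\otimes g'})(h)=\langle g^*\otimes g'^*,m^\dag h\rangle\,ff'=\psi(g'gh)\,ff'.$$
Hence $T_U\bullet T_V=T_{UV}$. Similarly, $T_U^*=T_{U^*}$ and $T_{1\otimes1}=J$ (cf.\ \cite[Proposition~1.17]{Gro22}). So, the first two conditions of the definition say that $U^*=U$ and $U^2=1$.
\end{proof}

\begin{cor}\label{C.kernel}
Let $(f_\alpha)$ and $(f'_\beta)$ be orthonormal bases of $l^2(X)$ consisting of self-adjoint elements and let $O$ be a real orthogonal matrix. If
$$U=\sqrt N\sum_{\alpha,\beta}O_{\alpha\beta}\,f_\alpha\otimes f'_\beta$$
is a symmetry, then $T_U$ is a quantum Hadamard matrix.
\end{cor}
\begin{proof}
We have $T_U(f'_\beta)=\sqrt N\sum_\alpha O_{\alpha\beta}f_\alpha$.
\end{proof}

We will repeatedly use the following fact. If $w_1,\dots,w_n$ are pairwise anticommuting symmetries and $\zeta_i\in\R$ satisfy $\sum_i\zeta_i^2=1$, then $\sum_i\zeta_iw_i$ is a symmetry.

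\section{Even orders}\label{sec.even}

\begin{thm}\label{T.even}
For every $n\ge1$, there is a quantum Hadamard matrix of order $2n$.
\end{thm}
\begin{proof}
Let $C(X)$ be the group algebra of the dihedral group of order $2n$. It is generated by mutually orthogonal projections $e_g$, $g\in\Z_n$, with sum 1 and by a symmetry $s$ with $se_gs=e_{-g}$. Put $\Gamma=\{g\in\Z_n\mid 2g=0\}$. For $g\in\Gamma$, the elements $e_g^\pm=e_g(1\pm s)/2$ span two one-dimensional summands. For $g\notin\Gamma$, the elements $e_g,e_{-g},e_gs,e_{-g}s$ are matrix units of a summand $M_2(\C)$. Therefore $\psi(e_g)=2$ and $\psi(e_gs)=0$ for all $g$.

Put $\chi_g=\sum_he^{2\pi igh/n}e_h$. Choose signs $\epsilon(g)=\pm1$ for $g\notin\Gamma$ such that $\epsilon(-g)=-\epsilon(g)$ and define
\begin{equation}\label{eq.even}
U=\sum_{g\in\Gamma}\bigl(e_g^+\otimes\chi_g+e_g^-\otimes s\chi_g\bigr)
+\frac1{\sqrt2}\sum_{g\notin\Gamma}\bigl(e_gs\otimes\chi_g+\epsilon(g)\,e_g\otimes s\chi_g\bigr).
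\end{equation}
The left tensor factors, including the coefficients $1/\sqrt2$, form an orthonormal basis of $l^2(X)$. The right tensor factors form an orthogonal basis whose elements have norm $\sqrt{2n}$. Hence $T_U/\sqrt{2n}$ is unitary. By Lemma~\ref{L.kernel}, it remains to show that $U$ is a symmetry.

Consider the central projection $P=\sum_{g\notin\Gamma}e_g\otimes1$. For $g\in\Gamma$, the element $\chi_g$ is a central symmetry. So, the first sum in \eqref{eq.even} is self-adjoint and its square is $1-P$.

For the second sum, put $F=\sum_ge_g\otimes\chi_g$, $S_1=s\otimes1$ and $S_2=1\otimes s$. Then $F$ is unitary and $S_iFS_i=F^*$ for $i=1,2$. Consequently, $V_i=FS_i$ are symmetries and $V_1V_2=S_1S_2=V_2V_1$. The element $E=\sum_{g\notin\Gamma}\epsilon(g)e_g\otimes1$ satisfies $E^2=P$, anticommutes with $V_1$ and commutes with $V_2$. Thus $PV_1$ and $EV_2$ are anticommuting self-adjoint elements with square $P$. The second summand of \eqref{eq.even} equals $(PV_1+EV_2)/\sqrt2$, so it is self-adjoint with square $P$.
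\end{proof}

\begin{ex}
For $n=1$, we recover the Hadamard matrix of order two. For $n=3$, we get a quantum Hadamard matrix of order six over $\C\oplus\C\oplus M_2(\C)$.
\end{ex}

\section{Small odd orders}\label{sec.small}

Denote by $\sigma_0=1,\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices.

\begin{prop}\label{P.small}
There is no quantum Hadamard matrix of order $3$, $5$ or $7$.
\end{prop}
\begin{proof}
There is no classical one, so we may assume that $C(X)=\C^b\oplus M_2(\C)$ with $b\in\{1,3\}$ and $N=b+4$. Use the orthonormal basis formed by the minimal projections of $\C^b$ and by the elements $\sigma_\alpha/2$. Then
$$H=\begin{pmatrix}E&F\\F'&B\end{pmatrix}$$
is a real matrix, the entries of $E$ are $\pm1$, and $W=\frac14\sum B_{\alpha\beta}\,\sigma_\alpha\otimes\sigma_\beta$ is unitary in $M_2(\C)\otimes M_2(\C)\op$. We have $BB\tran=N-F'F'^{\mathrm T}$ and $E\tran E=N-F'^{\mathrm T}F'$. So, the eigenvalues $\lambda_0,\dots,\lambda_3$ of $BB\tran$ are those of $E\tran E$ together with $4-b$ copies of $N$, and none of them exceeds $N$.

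Identify $M_2(\C)\op$ with $M_2(\C)$ by transposition. By \cite{KC01}, multiplying $W$ from both sides by tensor products of unitaries brings it to the form
$$\exp\Bigl(i\sum_{j=1}^3\theta_j\,\sigma_j\otimes\sigma_j\Bigr)=\sum_{\alpha=0}^3c_\alpha\,\sigma_\alpha\otimes\sigma_\alpha.$$
These operations preserve the singular values of the coefficient matrix, so $\lambda_\alpha=16|c_\alpha|^2$ after reordering. Expanding the exponential gives
$$\lambda_0+\lambda_1-\lambda_2-\lambda_3=16\cos2\theta_2\cos2\theta_3$$
and the two identities obtained by permuting $1,2,3$ cyclically. Hence, the product of the three left-hand sides is non-negative, and it is impossible for exactly one of them to vanish. Both statements are independent of the ordering of the $\lambda_\alpha$.

For $b=1$, we have $\lambda=(5,5,5,1)$ and the left-hand sides are $4,4,-4$. For $b=3$, the spectrum of $E\tran E$ is $(9,0,0)$, $(7,2,0)$ or $(4,4,1)$ according to the rank of $E$. The first is excluded by $9>7$. The other two give $\lambda=(7,7,2,0)$ and $\lambda=(7,4,4,1)$ with left-hand sides $12,2,-2$ and $6,6,0$. Each case is a contradiction.
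\end{proof}

\section{Large odd orders}\label{sec.odd}

\begin{thm}\label{T.odd}
For every sufficiently large odd $N$, there is a quantum Hadamard matrix of order $N$.
\end{thm}

The quantum space will consist of a bounded number of classical points, called the \emph{border}, and of about $\sqrt N$ summands, called \emph{fibres}. The matrix $H/\sqrt N$ will be a direct sum of two parts. The \emph{bulk} consists of one classical Hadamard matrix of a fixed order $k$ for every pair of fibres. It uses most of the basis vectors, but it is rigid. The \emph{skeleton} uses only a small fraction of the basis vectors, and it has the continuous parameters needed to deal with the border and with the exact value of $N$.

\subsection{The quantum space}

We fix the absolute constants
$$r=178,\qquad\nu=r+3,\qquad a=2^\nu,\qquad k=a^6.$$
Note that $k\ge160\nu a^4$. From now on, $N$ is odd and sufficiently large in terms of these constants.

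Let $\Pau\subseteq M_a(\C)$ be the set of all tensor products of $\nu$ Pauli matrices. We call its elements \emph{labels}. They are symmetries and they form an orthogonal basis of $M_a(\C)$. Any two of them commute or anticommute. As usual, multiplication up to phases identifies $\Pau$ with $\F_2^{2\nu}$, and the commutation relations are described by a non-degenerate symplectic form.

We choose two linearly independent families in $\F_2^{2\nu}$.
\begin{itemize}
\item The \emph{row labels} $p_1,\dots,p_r,x_0,x_1,x_2$ anticommute pairwise. Take the elements $\sigma_3^{\otimes(i-1)}\otimes\sigma_1\otimes1^{\otimes(\nu-i)}$, $i=1,\dots,\nu$.
\item Among the \emph{column labels} $q_0,q_1,\dots,q_r,y_0,y_1,y_2$, the three $y_i$ anticommute pairwise and all other pairs commute. Take $q_i$ to be $\sigma_3$ in position $i+1$, and $y_0,y_1,y_2$ to be $\sigma_1\otimes1$, $\sigma_2\otimes1$, $\sigma_3\otimes\sigma_3$ in the last two positions.
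\end{itemize}
It follows that the tensors $p_i\otimes q_i$, $i=1,\dots,r$, together with
\begin{equation}\label{eq.special}
x_0\otimes y_0,\qquad x_0\otimes y_1,\qquad x_0\otimes y_2,\qquad x_1\otimes q_0,\qquad x_2\otimes q_0
\end{equation}
anticommute pairwise.

\begin{lem}\label{L.sizes}
There are an odd number $b$ with $k\le b<k+4a^2k$ and orders $n_1,\dots,n_v$ of classical Hadamard matrices such that the numbers $d_u=a^2kn_u$ and $c_{uu'}=d_ud_{u'}/N$ satisfy
$$N=b+\sum_{u=1}^vd_u,\qquad k+10\le c_{uu'}\le k+11\quad\text{for all }u,u'.$$
\end{lem}
\begin{proof}
Consider the interval of those $n$ for which $k+10\le(a^2kn)^2/N\le k+11$. The ratio of its endpoints is a constant greater than one. Since $\log12/\log2$ is irrational, it contains a number $n=2^i12^j$ with $i\ge2$, which is the order of a Hadamard matrix. By the prime number theorem for arithmetic progressions, it also contains a number $n'$ such that $n'-1$ is a prime congruent to 19 modulo 24. This is the order of a Hadamard matrix by \cite{Pal33}. Note that $\gcd(n,n')=4$.

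Choose $b$ in the given range with $N=b+4a^2kM$, $M\in\Z$. Then $b$ is odd and
$$M\ge\frac N{8a^2k}\ge\frac{(k+11)N}{16a^4k^2}\ge\frac n4\cdot\frac{n'}4.$$
So, $M$ is a non-negative integer combination of the coprime numbers $n/4$ and $n'/4$. Take that many $n_u$ equal to $n$ and to $n'$, respectively.
\end{proof}

We define
$$C(X)=\C^b\oplus\bigoplus_{u=1}^v\Alg_u,\qquad\Alg_u=M_a(\C)\otimes\C^k\otimes\C^{n_u}.$$
Then $\dim\Alg_u=d_u$ and $\dim C(X)=N$. Both $v$ and the $d_u$ are of order $\sqrt N$, and $N/d_u\le1.02\,v$ for all $u$. We call the indices $u$ \emph{fibres} and the pairs $(u,u')$ \emph{cells}. The cells form a $v\times v$ array, whose rows and columns are both called \emph{lines}.

\subsection{The skeleton}

We consider real matrices of the following kind. There are $b$ \emph{border rows}, indexed by $t\in\Z_b$. Every other row is a \emph{row slot}, which belongs to a fibre and carries one of the row labels. Likewise, there are $b$ border columns, and every other column is a \emph{column slot} with a fibre and a column label. An entry in a row slot of $u$ and a column slot of $u'$ \emph{lies in the cell} $(u,u')$. If the two labels are $p$ and $q$, its \emph{type} is $p\otimes q$. The type $p_i\otimes q_i$ will also be called the \emph{colour} $i$.

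\begin{prop}\label{P.skeleton}
There is an orthogonal matrix $Z$ of this kind with the following properties.
\begin{enumerate}
\item[(S1)] Every entry in a border row and a border column equals $1/\sqrt N$. In a border row, the non-zero entries in the slots of a fibre $u$ have pairwise anticommuting labels and their squares sum to $d_u/N$. The same holds for border columns.
\item[(S2)] The non-zero entries in a cell $(u,u')$ have pairwise anticommuting types and their squares sum to $c_{uu'}-k$.
\item[(S3)] In every fibre, the number of row slots with a given label is divisible by $k$. The same holds for column slots.
\item[(S4)] The cells can be divided into \emph{regular} and \emph{exceptional} ones as follows. Every line contains at most $7v/k$ exceptional cells. In a regular cell, the type of every non-zero entry is one of the colours. For every colour, every line contains at least $v/3$ regular cells in which this colour does not occur.
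\end{enumerate}
\end{prop}

Since the rows of $Z$ are unit vectors, (S1) and (S2) imply that the number of row slots of a fibre $u$ is
\begin{equation}\label{eq.slots}
\frac{bd_u}N+\sum_{u'}(c_{uu'}-k)=d_u-kv.
\end{equation}
The left-hand side is at most $12v$. The same holds for column slots.

\begin{proof}
We construct $Z$ as a direct sum of orthogonal matrices, called \emph{pieces}. Every piece uses new slots.

\emph{Step 1. The border.} Put $l=(b-1)/2$. Choose disjoint sets of fibres $G_1,\dots,G_l$, adding fibres to $G_j$ until $\sum_{u\in G_j}d_u\ge2N/b$ holds for the first time. There are enough fibres because $l(2N/b+\max_ud_u)\le N-b$.

Next, we assign an angle $\phi_u\in[0,\pi/2]$ to every fibre. Outside $G_1\cup\dots\cup G_l$, put $\phi_u=\pi/2$. In $G_j$, put $\phi_u=0$ except for the last fibre added, whose angle is chosen so that
$$\sum_{u\in G_j}d_u\cos^2\phi_u=\frac{2N}b.$$
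Let $G_0$ consist of these $l$ last fibres and of all fibres outside $G_1\cup\dots\cup G_l$. Then
$$\sum_{u\in G_0}d_u\sin^2\phi_u=N-b-l\,\frac{2N}b=\frac Nb(1-\epsilon^2),\qquad\text{where }\epsilon=\frac b{\sqrt N}.$$
From $N/d_u\le1.02\,v$, we get $|G_j|\le3v/b$ for all $j=0,\dots,l$. We have unit vectors $g_j\in\R^{G_j}$ given by
$$g_0(u)=\sqrt{\frac{bd_u}{N(1-\epsilon^2)}}\,\sin\phi_u,\qquad g_j(u)=\sqrt{\frac{bd_u}{2N}}\,\cos\phi_u\quad(j\ge1).$$

We describe the border rows and columns in the orthonormal basis of $\R^{\Z_b}$
$$f_0(t)=\frac1{\sqrt b},\qquad f_{j,1}(t)=\sqrt{\frac2b}\cos\frac{2\pi jt}b,\qquad f_{j,2}(t)=\sqrt{\frac2b}\sin\frac{2\pi jt}b,$$
where $j=1,\dots,l$. Take the following pieces.
\begin{enumerate}
\item[(a)] The orthogonal matrix
$$\begin{pmatrix}\epsilon&\sqrt{1-\epsilon^2}\,g_0\tran\\[2pt]\sqrt{1-\epsilon^2}\,g_0&I-(1+\epsilon)g_0g_0\tran\end{pmatrix}.$$
Its first row and its first column are $f_0$. It has one row slot labelled $x_0$ and one column slot labelled $y_0$ in each fibre of $G_0$.
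\item[(b)] For $j=1,\dots,l$ and $i=1,2$, any orthogonal matrix of order $|G_j|$ with first row $g_j$. This row is $f_{j,i}$. The other rows are slots labelled $x_0$ in distinct fibres of $G_j$. There is one column slot labelled $y_i$ in each fibre of $G_j$.
\item[(c)] For $j=1,\dots,l$ and $i=1,2$, the transpose of the matrix from (b). Its first column is $f_{j,i}$. The other columns are slots labelled $q_0$ in distinct fibres of $G_j$. There is one row slot labelled $x_i$ in each fibre of $G_j$.
\end{enumerate}

Return to the standard basis on the border. The border-to-border entries equal $\epsilon/b=1/\sqrt N$. In the fibre $u$, the border row $t$ has the entries
$$\sqrt{\frac{d_u}N}\,\sin\phi_u,\qquad\sqrt{\frac{d_u}N}\,\cos\phi_u\cos\frac{2\pi jt}b,\qquad\sqrt{\frac{d_u}N}\,\cos\phi_u\sin\frac{2\pi jt}b$$
in slots labelled $y_0,y_1,y_2$. The first entry is present when $u\in G_0$, and the other two when $u\in G_j$ with $j\ge1$. The border columns look the same with the labels $x_0,x_1,x_2$. This proves (S1), as the border will not be used again.

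All the remaining entries of these pieces lie in the cells of $\bigcup_{j=0}^lG_j\times G_j$, which we call \emph{special}. Every line contains at most $6v/b\le6v/k$ special cells. A special cell has received at most five entries, and their types are distinct members of \eqref{eq.special}.

\emph{Step 2. Rounding.} Let $w_{uu'}$ be $c_{uu'}-k$ minus the sum of the squares of the entries already placed in the cell $(u,u')$. Then $5\le w_{uu'}\le11$. If $\rho_u$ row slots have been created in the fibre $u$ so far, then (S1) gives
$$\sum_{u'}w_{uu'}=\sum_{u'}(c_{uu'}-k)-\Bigl(\rho_u-\frac{bd_u}N\Bigr)=d_u-kv-\rho_u.$$
So, the row sums of $w$ are integers. The same holds for the column sums.

For $0\le u,u'\le v$, let $\theta_{uu'}\in[0,1)$ be the fractional part of $\sum_{i\le u,\,j\le u'}w_{ij}$. It vanishes if $u$ or $u'$ is $0$ or $v$. We have
\begin{equation}\label{eq.round}
w_{uu'}\equiv\theta_{uu'}+\theta_{u-1,u'-1}-\theta_{u-1,u'}-\theta_{u,u'-1}\pmod\Z.
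\end{equation}
For all $1\le u,u'<v$, add the piece
$$R_{uu'}=\begin{pmatrix}\sqrt{\theta_{uu'}}&\sqrt{1-\theta_{uu'}}\\\sqrt{1-\theta_{uu'}}&-\sqrt{\theta_{uu'}}\end{pmatrix}$$
with row slots in the fibres $u,u+1$ and column slots in the fibres $u',u'+1$. Each cell receives at most four entries in this way. The sum of their squares lies in $[0,4]$ and is congruent to the right-hand side of \eqref{eq.round}. Hence, what remains of $w_{uu'}$ is an integer between 1 and 11. We put that many $1\times1$ pieces $(1)$ into the cell. Now, the squares in every cell have the sum required in (S2).

\emph{Step 3. Colours.} Each piece from Step~2 gets a colour $i$, which means that its row slots are labelled $p_i$ and its column slots $q_i$. We index the $r=11\cdot16+2$ colours by the elements of $\{0,\dots,10\}\times\Z_4\times\Z_4$ and by two further symbols $*_0,*_1$. The piece $R_{uu'}$ gets the colour $(0,u,u')$. The first $1\times1$ piece in the cell $(u,u')$ gets the colour $*_e$, where $e\equiv\lfloor u/4\rfloor+\lfloor u'/4\rfloor\pmod2$. The other ones get $(1,u,u'),(2,u,u'),\dots$

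No colour occurs twice in a cell. Together with Step~1, this shows that (S2) holds, and therefore so does \eqref{eq.slots}. Moreover, any eight consecutive cells of a line include
\begin{itemize}
\item at least four cells avoiding any given colour, and
\item for any given colour $i\ne*_0$, at least two cells containing $*_0$ and avoiding $i$.
\end{itemize}

\emph{Step 4. Divisibility.} For each fibre $u$ and each row label $p\ne p_{*_0}$, we take fewer than $k$ pieces of colour $*_0$ in the row $u$ and change their row label to $p$, so that the number of row slots of $u$ labelled $p$ becomes divisible by $k$. We treat the column labels $q\ne q_{*_0}$ in the same way. By \eqref{eq.slots}, the numbers for $p_{*_0}$ and $q_{*_0}$ are then divisible by $k$ as well. This gives (S3).

We have to say which cells are modified. Put $K=k(r+4)$. Each line requests at most $K$ changes, so there are at most $2Kv$ changes in total. We make them one by one, keeping the number of modified cells in every line at most $18K$. For each change, we use a cell of the given line which contains $*_0$, is not special, has not been modified, and does not yet contain the new label on the relevant side. By Step~3, the number of candidates is at least
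$$2\lfloor v/8\rfloor-6v/k-18K\ge v/8.$$
For one of them, the crossing line contains at most $16K$ modified cells, and we use this one. So, every line ends up with at most $16K+1+K\le18K$ modified cells.

In a modified cell, the row labels are still distinct, so they anticommute pairwise. The column labels commute, because at most one of them is some $y_i$. Hence (S2) is preserved.

Declare the special cells and the modified cells exceptional. A line contains at most $6v/k+18K\le7v/k$ of them. It contains at least $4\lfloor v/8\rfloor-7v/k\ge v/3$ regular cells avoiding a given colour. This proves (S4).
\end{proof}

\subsection{The bulk}

For a fibre $u$ and any $p\in\Pau$, put
$$t_u(p)=n_u-\frac1k\,\#\{\text{row slots of $u$ labelled $p$}\},$$
and define $t'_u(p)$ in the same way using column slots. By (S3), these are integers. Equation \eqref{eq.slots} and the bound following it give
\begin{equation}\label{eq.target}
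\sum_{p\in\Pau}t_u(p)=v,\qquad\Bigl|t_u(p)-\frac v{a^2}\Bigr|\le\frac{12v}k,
\end{equation}
and the same for $t'_u$. In particular, all these numbers are positive.

\begin{lem}\label{L.bulk}
We can assign labels $p_{uu'},q_{uu'}\in\Pau$ to all cells in such a way that
\begin{enumerate}
\item[(B1)] $p_{uu'}\otimes q_{uu'}$ anticommutes with the type of every non-zero entry of $Z$ in the cell $(u,u')$,
\item[(B2)] every $p\in\Pau$ occurs exactly $t_u(p)$ times among $p_{u1},\dots,p_{uv}$, and every $q\in\Pau$ occurs exactly $t'_{u'}(q)$ times among $q_{1u'},\dots,q_{vu'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since the column labels are linearly independent, some $q\in\Pau$ anticommutes with all of them. We use the pair $(1,q)$ in all exceptional cells, which ensures (B1) there.

Extend $p_1,\dots,p_r$ to a basis of $\F_2^{2\nu}$. For $p\in\Pau$, let $[p]\in\F_2^{2\nu}$ have $i$-th coordinate 1 if and only if $p$ anticommutes with the $i$-th basis element. Define $[q]'$ in the same way using a basis extending $q_1,\dots,q_r$. Both maps are bijections $\Pau\to\F_2^{2\nu}$. In a regular cell, (B1) says that
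\begin{equation}\label{eq.syndrome}
[p_{uu'}]_i+[q_{uu'}]'_i=1\qquad\text{for every colour $i$ occurring in the cell.}
\end{equation}
Call an index $i\in\{1,\dots,2\nu\}$ \emph{free} in a regular cell if it is not a colour occurring there. By (S4), every index is free in at least $v/3$ regular cells of every line.

First, we make a provisional choice. In the regular cells, choose $p_{uu'}$ independently and uniformly at random, and define $q_{uu'}$ by $[q_{uu'}]'=[p_{uu'}]+(1,\dots,1)$. Then (B1) holds. Below, the label of a cell means $p_{uu'}$ if the line is a row and $q_{uu'}$ if it is a column. We claim that, for some outcome, every line satisfies the following.
\begin{enumerate}
\item[(i)] The number of occurrences of each label differs from $v/a^2$ by at most $8v/k$.
\item[(ii)] For each label and each index $i$, at least $v/(4a^2)$ regular cells have this label and have $i$ free.
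\end{enumerate}
Indeed, these conditions involve $O(v)$ sums, each of at most $v$ independent indicator variables. By Hoeffding's inequality, each sum differs from its mean by more than $v/k$ with probability at most $2e^{-2v/k^2}$. So, for some outcome, none of them does. Taking into account the at most $7v/k$ exceptional cells of a line, we get (i) and (ii).

Now, we correct the counts in a row $u$. By \eqref{eq.target} and (i), it is enough to make at most $20a^2v/k$ transfers, each of which lowers the count of one label by one and raises the count of another label by one. Joining the two labels by a shortest path in the cube $\F_2^{2\nu}$ splits a transfer into at most $2\nu$ elementary transfers, between labels $p$ and $\tilde p$ such that $[p]$ and $[\tilde p]$ differ in a single coordinate $i$. To perform one of these, take a regular cell of the row with provisional label $p$ and with $i$ free, which has not been used yet, and change its label to $\tilde p$. The total number of elementary transfers is at most
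$$\frac{40\nu a^2v}k\le\frac v{4a^2},$$
so such a cell always exists by (ii).

Do this in every row, and then do the same with the labels $q_{uu'}$ in every column. We have changed only coordinates that are free in the given cell. So, \eqref{eq.syndrome} still holds, and now (B2) holds too.
\end{proof}

\subsection{Assembling the matrix}

\begin{proof}[Proof of Theorem~\ref{T.odd}]
Fix classical Hadamard matrices $H_k$ and $H_{n_u}$ of orders $k$ and $n_u$. Their rows are central symmetries of $\Alg_u$, lying in the factors $\C^k$ and $\C^{n_u}$. The algebra $\Alg_u$ is the orthogonal direct sum of the $k$-dimensional subspaces
$$B_u(p,h)=p\otimes\C^k\otimes h,\qquad p\in\Pau,\quad h\text{ a row of }H_{n_u}.$$
Each of them has two orthonormal bases consisting of self-adjoint elements, namely
\begin{align}
&d_u^{-1/2}\;p\otimes g\otimes h,&&\text{where $g$ runs through the rows of }H_k,\label{eq.basis1}\\
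&(k/d_u)^{1/2}\;p\otimes\delta_i\otimes h,&&\text{where }i=1,\dots,k.\label{eq.basis2}
\end{align}
Here, $\delta_i$ denote the minimal projections of $\C^k$.

We construct an orthonormal basis $(f_\alpha)$ of $l^2(X)$. The border rows correspond to the minimal projections of $\C^b$. For given $u$ and $p$, take $n_u-t_u(p)$ of the spaces $B_u(p,h)$ with the bases \eqref{eq.basis1}, and identify these basis vectors with the row slots of $u$ labelled $p$. The other $t_u(p)$ spaces get the bases \eqref{eq.basis2}. By (B2), we can assign them bijectively to the cells $(u,u')$ with $p_{uu'}=p$. A second orthonormal basis $(f'_\beta)$ is constructed in the same way from the columns.

Thus, every cell $(u,u')$ owns a space $B_u(p_{uu'},h)$ on the row side and a space $B_{u'}(q_{uu'},h')$ on the column side. Put the matrix $H_k/\sqrt k$ between these two spaces. Let $O$ be the direct sum of these $v^2$ matrices and of $Z$. It is an orthogonal matrix of order $N$. By Corollary~\ref{C.kernel}, it remains to check that $U=\sqrt N\sum O_{\alpha\beta}f_\alpha\otimes f'_\beta$ is a symmetry. We do this in each direct summand of $C(X)\otimes C(X)\op$.

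For two border points, the component of $U$ equals 1 by (S1).

Consider a border point and a fibre $u$, in either order. The component is $\sqrt{N/d_u}\sum_j\zeta_jw_j$, where $\zeta_j$ are the corresponding non-zero entries of $Z$, and $w_j$ is the label of the slot times a central symmetry. By (S1), the $w_j$ anticommute and $\sum_j\zeta_j^2=d_u/N$. So, this is a symmetry.

Finally, the component in $\Alg_u\otimes\Alg_{u'}\op$ equals
$$\frac1{\sqrt{c_{uu'}}}\Bigl(\sum_j\zeta_jw_j+\sqrt k\,L\Bigr),\qquad
L=\sum_{i,i'}(H_k)_{ii'}\,(p_{uu'}\otimes\delta_i\otimes h)\otimes(q_{uu'}\otimes\delta_{i'}\otimes h').$$
Here, $\zeta_j$ are the non-zero entries of $Z$ in the cell, and $w_j$ is the type of $\zeta_j$ times a central symmetry. Since the entries of $H_k$ are $\pm1$, the element $L$ is $p_{uu'}\otimes q_{uu'}$ times a central symmetry. By (S2) and (B1), the $w_j$ and $L$ are pairwise anticommuting symmetries, and $\sum_j\zeta_j^2+k=c_{uu'}$. Hence, this component is a symmetry as well.
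\end{proof}

Theorems \ref{T.even} and \ref{T.odd} together with Proposition~\ref{P.small} prove the theorem stated in the introduction.

\begin{rem}
The amount of non-commutativity is bounded independently of $N$. For even orders, $C(X)$ consists of at most four copies of $\C$ and otherwise of copies of $M_2(\C)$. For large odd orders, it consists of a bounded number of copies of $\C$ and otherwise of copies of one fixed matrix algebra $M_a(\C)$.
\end{rem}

\section{Distance regular quantum graphs}\label{sec.graphs}

Let $H$ be a quantum Hadamard matrix of order $N\ge4$ over $X$ and put $H^\pm=(J\pm H)/2$. The associated \emph{quantum Hadamard graph} is defined over four disjoint copies of $X$ by the adjacency matrix
$$\begin{pmatrix}0&B\\B^\dag&0\end{pmatrix},\qquad B=\begin{pmatrix}H^+&H^-\\H^-&H^+\end{pmatrix}.$$
It is distance regular of diameter four with intersection array $(*)$, and quantum isomorphisms preserve distance regularity and the intersection array \cite[Sections~3.3 and~3.4]{Gro24b}. Moreover, all quantum Hadamard graphs of a given order are quantum isomorphic \cite{Gro24a}.

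\begin{cor}
Let $N\ge4$ be even or sufficiently large. Then there is a distance regular quantum graph with intersection array $(*)$. It can be chosen so that it is quantum isomorphic to a classical graph if and only if a classical Hadamard matrix of order $N$ exists.
\end{cor}
\begin{proof}
Take the graph of the matrix from Theorem~\ref{T.even} or~\ref{T.odd}. If a classical Hadamard matrix of order $N$ exists, its graph is quantum isomorphic to ours. Conversely, a classical graph quantum isomorphic to ours has the array $(*)$, so it comes from a Hadamard matrix of order $N$ by \cite[Theorem~1.8.1]{BCN89}.
\end{proof}

In particular, for every $N\equiv2\pmod4$ with $N\ge6$, the array $(*)$ consists of integers and is realized by a quantum graph, but by no classical graph. For $N$ divisible by four, the Hadamard conjecture is equivalent to the statement that the graphs given by the formula \eqref{eq.even} are quantum isomorphic to classical ones. Our results do not decide this.

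The threshold in Theorem~\ref{T.odd} is extremely large, and we made no attempt to optimize it. Determining the finite set of exceptional odd orders remains an open problem. The smallest order that we cannot decide is $11$.

\end{document}
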